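\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Rem}[Def]{Remark}

\newcommand\bbC{\mathbb{C}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\one{\mathbf{1}}
\newcommand\Cup{{\cup}}
\newcommand\Cap{{\cap}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\iHom{\underline{\mathrm{Hom}}}
\newcommand\Tr{\mathrm{Tr}}

\title{Module Categories for $SO(3)_{2m}$ from Dynkin Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the classification of $\ast$-module categories for the $SO(3)_{2m}$ modular tensor category, due to Evans and Pugh. The cell equations, which they solve graph by graph, are replaced by one linear problem on a tree, which is solved by counting vertices and edges. The proof applies to all module categories, and shows that each has a unique $\ast$-structure. It also corrects the published count at $m=7$: there are four nimrep graphs, but six inequivalent module categories.
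\end{abstract}

{\footnotesize
\tableofcontents
}

\section{Introduction} \label{sect:intro}

The full conformal field theories built on a given chiral theory are governed by the module categories over its modular tensor category. A module category has a combinatorial part, its nimrep, which records the action on simple objects, and a system of cells, which records the action on morphisms. For $SU(2)$ the nimreps are the $ADE$ Dynkin diagrams, and they determine the cells \cite{KO,O,EO}. For $SU(3)$ the cells are found by solving polynomial equations on each graph \cite{EP-SU3}.

Evans and Pugh \cite{EP} treated the $SO(3)_{2m}$ category $\cC^m$ in the manner of $SU(3)$. They computed its modular data, deduced its modular invariants from those of $SU(2)$, matched these against a classification of graphs with spectrum in $[-1,3]$, and solved the equations for trivalent cells on each of the resulting graphs $\cA_{2m}$, $\sigma_{2m}$, $\cE_8$, $\cE_8^c$, $\cE_{14}$, $\cE_{14}^c$. Their main theorem \cite[Theorem 5.12]{EP} lists six $\ast$-module categories for $m=4$, four for $m=7$ and two otherwise, and they conjectured that no others appear when the $\ast$-structure is dropped. The module categories which underlie invertible bimodules had been found by Edie-Michell \cite{EM}.

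Here we use the fact that $\cC^m$ is the even part of the $D_{2m+2}$ category, and induce module categories up to this larger category. Its generating object has dimension less than $2$, so the graphs which occur are trees, and on a tree the cups and caps have a normal form. There is just one further generating morphism, $S$. It exists because a tree has one more vertex than it has edges, and it is unique up to sign because the tree is connected. The two signs give equivalent module categories exactly when a symmetry of the tree exchanges them. We need no braiding, no modular invariants and no explicit cells, and we do not assume the classification for $SU(2)$. Beyond the construction of the category, we quote only standard facts on Jones-Wenzl projections, algebras in fusion categories and graphs of norm less than $2$.

The outcome agrees with \cite[Theorem 5.12]{EP} in the list of graphs for every $m$, and in the number of module categories for every $m \neq 7$. \emph{For $m=7$ the number stated there is incorrect}: the Dynkin diagram $E_8$ has no symmetry, so $\cE_{14}$ and $\cE_{14}^c$ each carry two module categories, and the total is six. We prove the theorem with this correction, and with it the conjecture that the $\ast$-structure is no restriction.

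Several of the ideas are borrowed. Induction along a grading is part of the Clifford theory of \cite{Ga,MM}. The reduction to Dynkin diagrams and the normal form on a tree follow Etingof and Ostrik \cite{EO}. The path model is the graph planar algebra of Jones \cite{J1}, which was related to module categories in \cite{GMPPS}. Finding a generator as an uncappable rotational eigenvector, by a dimension count, is Jones' method for constructing the $ADE$ subfactors \cite{J2}, and null vectors such as \eqref{eqn:null} go back to \cite{GL,J2}. The existence of the eigenvector we need can also be read from Reznikoff's decomposition of the $ADE$ graph planar algebras \cite{Rez}. Polar decomposition is the usual route to uniqueness of $\ast$-structures, see \cite{Reu}. What is new here is the use of these ideas to treat all the $SO(3)$ graphs in a single argument, and the corrected count. We prove each of these steps in the form required.

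Section \ref{sect:cat} recalls the categories. In Section \ref{sect:mod} we pass from $\cC^m$ to the $D_{2m+2}$ category, and in Section \ref{sect:nimreps} we find the graphs. Section \ref{sect:cells} determines the cells and ends with the classification, Theorem \ref{Thm:classification}, and a comparison with \cite{EP}.

\section{Diagrammatic presentation of $SO(3)_{2m}$} \label{sect:cat}

Fix $m \geq 1$ and put $n=4m$, $q = e^{\pi i/(n+2)}$, $[k] = (q^k-q^{-k})/(q-q^{-1})$ and $\delta=[2]$. Then $[k]>0$ for $1 \leq k \leq n+1$, and
\begin{equation} \label{eqn:qint}
[0]=[n+2]=0, \qquad [1]=[n+1]=1, \qquad \delta[k]=[k-1]+[k+1].
\end{equation}

\subsection{Jones-Wenzl projections}

The Temperley-Lieb category is generated, as a $\bbC$-linear monoidal category, by an object $X$ and morphisms $\Cup:\one \to X^{2}$, $\Cap: X^{2} \to \one$ subject to
\begin{equation} \label{eqn:TL}
(\Cap \otimes 1)(1 \otimes \Cup) = 1 = (1 \otimes \Cap)(\Cup \otimes 1), \qquad \Cap\Cup=\delta.
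\end{equation}
We always adjoin direct sums and images of projections, and set $\Cup^{\ast}=\Cap$. Write $\Cup_j$, $\Cap_j$ for the cup and cap on strands $j$, $j+1$. The Jones-Wenzl projections $f^{(k)} \in \mathrm{End}(X^k)$, $0 \leq k \leq n+1$, are self-adjoint and have the following standard properties (see \cite{W,MPS}).
\begin{itemize}
\item[(J1)] $\Cap_j f^{(k)}=0$ for $1 \leq j<k$, and $1-f^{(k)}$ is a sum of morphisms which factor through these caps. So in any representation the image of $f^{(k)}$ is their common kernel.
\item[(J2)] $f^{(k)} \otimes X \cong f^{(k-1)} \oplus f^{(k+1)}$ for $1 \leq k \leq n$.
\item[(J3)] Closing the leftmost or rightmost strand of $f^{(k)}$ gives $\frac{[k+1]}{[k]}f^{(k-1)}$.
\end{itemize}

\subsection{The $D_{2m+2}$ category and its even part}

For $T:\one \to X^k$, let $RT = \Cap_1(1 \otimes T \otimes 1)\Cup$ be its rotation, in which the first strand is carried round to become the last. Let $T^{\vee}:X^k \to \one$ be its transpose, that is, $T \otimes 1_{X^k}$ followed by $k$ nested caps. The $D_{2m+2}$ category $\cD$ is obtained from the Temperley-Lieb category by adjoining a generator $S:\one \to X^n$ with relations
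\begin{equation} \label{eqn:S}
\Cap_j S=0 \quad (1 \leq j<n), \qquad RS=iS, \qquad SS^{\vee}=[2m+1]f^{(n)}.
\end{equation}
These give $R^nS=S$, so diagrams are invariant under planar isotopy and this is the presentation of Morrison, Peters and Snyder. They show \cite[Main Theorem and $\S$3.1]{MPS} that $\cD$ is a unitary fusion category with $S^{\ast}=S^{\vee}$, in which $f^{(n+1)}=0$. The trace of the last relation in \eqref{eqn:S} gives $S^{\vee}S=[2m+1]$, so that $f^{(n)} \cong \one$ in $\cD$.

The category $\cD$ is graded by the parity of the number of strands. The $SO(3)_{2m}$ category $\cC=\cC^m$ of \cite[$\S$2.3]{EP} is its even part, and the fundamental generator of $\cC$ is $f^{(2)}$. The substitution $S \mapsto -S$ defines an automorphism $\iota$ of $\cD$ and of $\cC$, which exchanges the two simple summands $Q_{\pm}$ of $f^{(2m)}$.

\section{Module categories over $\cC$ and $\cD$} \label{sect:mod}

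All module categories are taken to be semisimple and indecomposable. For a finite set $I$, let $\mathrm{Vec}_{I \times I}$ be the category of finite dimensional $I \times I$-graded vector spaces, with $(V \otimes V')_{xz} = \bigoplus_y V_{xy} \otimes V'_{yz}$. A module category over a fusion category $\cF$, with simple objects indexed by $I$, is the same as a tensor functor $F:\cF \to \mathrm{Vec}_{I \times I}$, where $F(c)_{xy} = \Hom(x,c \otimes y)$. An equivalence of module categories is a bijection of the index sets together with a monoidal natural isomorphism of the functors. The matrices $(\dim F(c)_{xy})$ form the nimrep. For $\cF=\cC$, the nimrep graph is the graph given by $c=f^{(2)}$. In a $\ast$-module category the $F(c)_{xy}$ are Hilbert spaces, $F$ preserves adjoints, and its tensor structure is unitary.

We use two general facts, see \cite{O} and \cite[$\S\S$7.10--7.11]{EGNO}. First, if $x$ is a simple object of a module category $\cM$ over $\cF$, then $B=\iHom(x,x)$ is an algebra in $\cF$, and $\iHom(x,-)$ is an equivalence from $\cM$ to the category $\cF_B$ of right $B$-modules. Here $\iHom$ is defined by $\Hom(c,\iHom(x,y)) = \Hom(c \otimes x,y)$. Second, every equivalence of module categories $\cF_B \to \cF_{B'}$ is given by tensoring with an invertible $B$-$B'$ bimodule in $\cF$.

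\begin{Def}
A module category $\cN$ over $\cD$ is {\bf graded} if its simple objects are labelled even or odd in such a way that $X$ reverses parity. Equivalences of graded module categories are required to preserve parity.
\end{Def}

The even objects form a module category $\cN_0$ over $\cC$. It is indecomposable, because a simple object of $\cD$ which links two even objects must be even.

\begin{Lemma} \label{Lemma:induction}
The map $\cN \mapsto \cN_0$ is a bijection from equivalence classes of graded module categories over $\cD$ to equivalence classes of module categories over $\cC$.
\end{Lemma}

\begin{proof}
Write a given module category over $\cC$ as $\cC_B$, as above. Since $B$ is even, $\cD_B$ splits into even and odd parts, and the even part is $\cC_B$. An even module is a summand of a free module $c \otimes B$, since $\cC_B$ is semisimple. An odd module $Y$ is a summand of $X \otimes (X \otimes Y)$, and hence also of a free module. Thus every module is projective, so $\cD_B$ is semisimple. It is indecomposable, being generated by the simple module $B$. This proves surjectivity.

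If $x$ is an even simple object of a graded $\cN$, then $\iHom(x,y)$ has the parity of $y$. So $\cN \simeq \cD_B$ as graded module categories, with $B$ in $\cC$ and $\cN_0 \simeq \cC_B$. An equivalence $\cC_B \to \cC_{B'}$ is given by an invertible bimodule in $\cC$, and the same bimodule gives a graded equivalence $\cD_B \to \cD_{B'}$. This proves injectivity.
\end{proof}

\begin{Lemma} \label{Lemma:polar}
Two $\ast$-module categories which are equivalent as module categories are unitarily equivalent.
\end{Lemma}

\begin{proof}
Identify the index sets, and let $\eta:F \to F'$ be a monoidal natural isomorphism. Taking adjoints shows that $\eta^{\ast}$ is natural and monoidal. Hence so are $\eta^{\ast}\eta$, its positive square root $|\eta|$, and the unitary $\eta|\eta|^{-1}$.
\end{proof}

\section{Classification of nimreps} \label{sect:nimreps}

Let $F$ define a graded module category over $\cD$. Put $V=F(X)$ and $\Delta_{xy}=\dim V_{xy}$. Since $X$ is self-dual and generates $\cD$, the matrix $\Delta$ is the adjacency matrix of a connected undirected graph $\Gamma$, which is bipartite because of the grading. By (J2), the dimension matrix of the image of $f^{(k)}$ is the matrix $U_k$ defined by
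$$U_{-1}=0, \qquad U_0=1, \qquad U_{k+1}=\Delta U_k-U_{k-1}.$$

\begin{Prop} \label{Prop:graphs}
The graph $\Gamma$ is $D_{2m+2}$, or $E_7$ with $m=4$, or $E_8$ with $m=7$. Each of these trees has Perron-Frobenius eigenvalue $\delta$ and satisfies
\begin{equation} \label{eqn:U}
U_{n+1}=0, \qquad U_n=1, \qquad U_{n-2}=\Delta^2-1.
\end{equation}
\end{Prop}

\begin{proof}
Since $f^{(n+1)}=0$ and $f^{(n)} \cong \one$ in $\cD$, we have $U_{n+1}=0$ and $U_n=1$. By \eqref{eqn:qint} the matrix $M=\sum_{k=0}^n [k+1]U_k$ satisfies $\Delta M=\delta M$. Its row sums are positive, so the Perron-Frobenius eigenvalue of $\Delta$ is $\delta=2\cos(\pi/(n+2))$.

A connected bipartite graph of norm less than $2$ is an $ADE$ Dynkin diagram. Its eigenvalues are $2\cos(e\pi/h)$, where $h$ is the Coxeter number and $e$ runs over the exponents, the least of which is $1$ \cite[$\S$1.4]{GHJ}. Thus $h=4m+2$, which leaves the following diagrams.
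\begin{center}
\begin{tabular}{|c|l|}
\hline $\Gamma$ & exponents \\
\hline\hline $A_{4m+1}$ & $1,2,3,\ldots,4m+1$ \\
\hline $D_{2m+2}$ & $1,3,5,\ldots,4m+1$ and $2m+1$ \\
\hline $E_7$ \ ($m=4$) & $1,5,7,9,11,13,17$ \\
\hline $E_8$ \ ($m=7$) & $1,7,11,13,17,19,23,29$ \\
\hline
\end{tabular}
\end{center}
For any of these, $U_k$ acts on the eigenspace of exponent $e$ by $\sin((k+1)e\pi/h)/\sin(e\pi/h)$. On that eigenspace, therefore, $U_{n-k}=(-1)^{e+1}U_k$. The condition $U_n=1$ excludes $A_{4m+1}$. In the other cases all exponents are odd, and $k=-1,0,2$ give \eqref{eqn:U}.
\end{proof}

\section{Cell systems on a tree} \label{sect:cells}

From now on $\Gamma$ is one of the trees of Proposition \ref{Prop:graphs}, with one of its two parity classes designated as even, and $(\phi_x)$ is its Perron-Frobenius eigenvector.

\subsection{Canonical form of a module category}

Let $V$ have one basis vector $xy \in V_{xy}$ for each ordered pair of adjacent vertices. Then $V^{\otimes k}$ has a basis of paths $x_0x_1\cdots x_k$, which we take to be orthonormal. The mutually adjoint maps
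\begin{equation} \label{eqn:cups}
\Cup(x) = \sum_{y \sim x} \sqrt{\phi_y/\phi_x} \; xyx, \qquad \Cap(xyz) = \delta_{x,z} \sqrt{\phi_y/\phi_x} \; x
\end{equation}
satisfy \eqref{eqn:TL}, so they represent the Temperley-Lieb category on paths. The morphisms $\one \to V^{\otimes k}$ form the space $\Omega_k$ spanned by the closed paths of length $k$.

\begin{Def}
A {\bf cell system} on $\Gamma$ is a vector $S \in \Omega_n$ satisfying \eqref{eqn:S}.
\end{Def}

By the presentation of $\cD$, a cell system defines a graded module category $\cN(\Gamma,S)$.

\begin{Lemma} \label{Lemma:canonical}
Every graded module category over $\cD$ is equivalent to some $\cN(\Gamma,S)$. Moreover, $\cN(\Gamma,S) \simeq \cN(\Gamma',S')$ if and only if a parity preserving graph isomorphism $\Gamma \to \Gamma'$ carries $S$ to $S'$.
\end{Lemma}

\begin{proof}
By Proposition \ref{Prop:graphs} the non-zero spaces $F(X)_{xy}$ are one-dimensional. Choose a basis vector $xy$ in each, and write $\Cup(x)=\sum_{y \sim x} a_{xy} \, xyx$. Relations \eqref{eqn:TL} say that the $a_{xy}$ are non-zero, that $\Cap(xyx)=a_{yx}^{-1}x$, and that $\sum_{y \sim x} a_{xy}/a_{yx}=\delta$. As $\Gamma$ is a tree, there are non-zero numbers $\psi_x$ with $a_{xy}/a_{yx}=\psi_y/\psi_x$. Then $\Delta\psi=\delta\psi$, so $\psi$ is a multiple of $\phi$. Hence $a_{xy}\sqrt{\phi_x/\phi_y}$ is symmetric in $x$ and $y$. Absorbing this factor into one of the two vectors $xy$, $yx$, for each edge, gives \eqref{eqn:cups}. The image of the generator $S$ is then a cell system.

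An equivalence consists of a parity preserving graph isomorphism $g$ and an isomorphism $xy \mapsto \eta_{xy} \, g(x)g(y)$ from $V$ to $V'$ which intertwines the generating morphisms. It intertwines the cups and caps exactly when $\eta_{xy}\eta_{yx}=1$ for every edge. A closed path in a tree crosses each edge equally often in the two directions, so these scalars cancel on $\Omega_n$. The remaining condition is thus $gS=S'$.
\end{proof}

\subsection{Classification of cell systems}

For $T=\sum_{\gamma}T(\gamma)\gamma \in \Omega_k$, let $T_x$ be the part supported on paths based at $x$. Let $\overline{T}$ be obtained by reversing every path and conjugating its coefficient. From \eqref{eqn:cups},
\begin{equation} \label{eqn:rotation}
R(x_0x_1 \cdots x_{k-1}x_0) = \frac{\phi_{x_0}}{\phi_{x_1}} \, x_1 \cdots x_{k-1}x_0x_1, \qquad
\overline{RT}=R^{-1}\overline{T}, \qquad T^{\vee}=\overline{T}^{\,\ast}.
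\end{equation}
The last identity holds because the weights of the nested caps multiply to $1$ round a closed path. On $\Omega_k$ let $\kappa=\Cap_{k-1}R$, the cap which joins the last strand to the first. Rotation permutes the caps cyclically:
\begin{equation} \label{eqn:caps}
\Cap_jR=R\Cap_{j+1} \quad (1 \leq j \leq k-2), \qquad \Cap_{k-1}R=\kappa, \qquad \kappa R=\Cap_1.
\end{equation}

\begin{Thm} \label{Thm:cells}
There are exactly two cell systems on $\Gamma$. They have the form $\pm S$, and $S^{\ast}=S^{\vee}$.
\end{Thm}

\begin{proof}
Let $L_k \subset \Omega_k$ be the common kernel of $\Cap_1,\ldots,\Cap_{k-1}$. By (J1) and (J2), $\dim L_k=\Tr\, U_k$ for $k \leq n+1$. By \eqref{eqn:U}, $f^{(n+1)}$ acts as zero on paths, and $f^{(n)}$ is the orthogonal projection onto $L_n$, which is the sum of one line at each vertex. The linear relations in \eqref{eqn:S} say that $S$ lies in
$$K=\{ T \in L_n : RT=iT \}.$$

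\textbf{Step 1}: \emph{The space $W=L_n \cap \ker\kappa$ is non-zero and invariant under $R$.}
Invariance follows from \eqref{eqn:caps}. Caps on disjoint pairs of strands commute, so $\kappa$ maps $L_n$ into $L_{n-2}$. If $\Gamma$ has $N$ vertices then it has $N-1$ edges, and by \eqref{eqn:U}
$$\dim L_{n-2} = \Tr(\Delta^2-1) = 2(N-1)-N < N = \dim L_n.$$

\textbf{Step 2}: \emph{$K \neq 0$.}
For $T \in W$ put
\begin{equation} \label{eqn:null}
v=\sum_{j=1}^{n+1} (-1)^j[j] \, \Cup_jT \in \Omega_{n+2}.
\end{equation}
For $1 \leq k \leq n+1$, the vector $\Cap_k\Cup_jT$ equals $\delta T$ if $j=k$, equals $T$ if $j=k\pm1$, and vanishes otherwise, since the cap then lands on $T$. By \eqref{eqn:qint},
$$\Cap_kv=(-1)^k\big(\delta[k]-[k-1]-[k+1]\big)T=0.$$
So $v=(f^{(n+1)} \otimes 1)v=0$ by (J1). Now apply $\kappa$ to \eqref{eqn:null}. Straightening strings gives $\kappa\Cup_1T=R^{-1}T$ and $\kappa\Cup_{n+1}T=RT$, whilst $\kappa\Cup_jT=\Cup_{j-1}\kappa T=0$ for $2 \leq j \leq n$. Since $n$ is even and $[n+1]=1$, we obtain $R^{-1}T+RT=0$. Thus $R^2=-1$ on $W$, and $W$ contains an eigenvector of $R$ with eigenvalue $i$ or $-i$. Changing the sign of $T_x$ at every odd vertex $x$ preserves $W$ and anticommutes with $R$, so both eigenvalues occur.

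\textbf{Step 3}: \emph{For $T \in K$, the norm $\|T_x\|$ is independent of $x$.}
As $T_x$ lies in the line of $L_n$ at $x$,
\begin{equation} \label{eqn:rank-one}
TT^{\ast}=\|T_x\|^2 f^{(n)} \qquad \text{on paths starting at } x.
\end{equation}
Fix an edge $xy$. By (J3), closing the last $n-1$ strands of $f^{(n)}$ gives $[n+1]/[2]=\delta^{-1}$ times a single strand, and so does closing the first $n-1$. Evaluating these two identities on $xy$ by \eqref{eqn:cups} gives
$$\frac{\phi_x}{\phi_y} \sum_{\gamma=xy\cdots x} \langle f^{(n)}\gamma,\gamma \rangle = \frac{1}{\delta} = \frac{\phi_y}{\phi_x} \sum_{\gamma=y\cdots xy} \langle f^{(n)}\gamma,\gamma \rangle.$$
The sums are over closed paths of length $n$ whose first, respectively last, edge is $xy$. With \eqref{eqn:rank-one} this yields
$$\sum_{\gamma=xy\cdots x} \phi_x^2 \, |T(\gamma)|^2 = \frac{\phi_x\phi_y}{\delta}\|T_x\|^2, \qquad
\sum_{\gamma=y\cdots xy} \phi_y^2 \, |T(\gamma)|^2 = \frac{\phi_x\phi_y}{\delta}\|T_y\|^2.$$
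By \eqref{eqn:rotation} and $RT=iT$, moving the first edge of $\gamma$ to the end matches these two sums term by term. So $\|T_x\|=\|T_y\|$, and the claim follows as $\Gamma$ is connected.

\textbf{Step 4}: \emph{Normalisation.}
By Step 3, $T \mapsto T_x$ embeds $K$ in a line, so $\dim K=1$. By \eqref{eqn:rotation} the conjugate linear involution $T \mapsto \overline{T}$ preserves $K$. Hence $K$ is spanned by a vector $S=\overline{S}$, and $S^{\vee}=S^{\ast}$. Rescale $S$ by a positive number so that $\|S_x\|^2=[2m+1]$ for all $x$. Then \eqref{eqn:rank-one} gives $SS^{\vee}=[2m+1]f^{(n)}$, so $S$ is a cell system. Any cell system is a multiple $\lambda S$, and the last relation in \eqref{eqn:S} holds for $\lambda S$ exactly when $\lambda^2=1$.
\end{proof}

\subsection{The module categories for $SO(3)_{2m}$}

The nimrep graph of $\cN(\Gamma,S)_0$ has adjacency matrix $U_2=\Delta^2-1$, restricted to the even vertices. In the notation of \cite[$\S$4]{EP} these graphs are as follows.
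\begin{center}
\begin{tabular}{|c|c|c|}
\hline $\Gamma$ & trivalent vertex odd & trivalent vertex even \\
\hline\hline $D_{2m+2}$ & $\cA_{2m}$ & $\sigma_{2m}$ \\
\hline $E_7$ & $\cE_8$ & $\cE_8^c$ \\
\hline $E_8$ & $\cE_{14}^c$ & $\cE_{14}$ \\
\hline
\end{tabular}
\end{center}

\begin{Thm} \label{Thm:classification}
Every module category over $\cC^m$ is equivalent to a $\ast$-module category, which is unique up to unitary equivalence. The equivalence classes, listed by nimrep graph, are:
\begin{itemize}
\item for $m=4$, six: one for each of $\cA_8$, $\sigma_8$, and two for each of $\cE_8$, $\cE_8^c$;
\item for $m=7$, six: one for each of $\cA_{14}$, $\sigma_{14}$, and two for each of $\cE_{14}$, $\cE_{14}^c$;
\item for every other $m$, two: one for each of $\cA_{2m}$, $\sigma_{2m}$.
\end{itemize}
Two classes with the same nimrep graph are exchanged by twisting the action by $\iota$.
\end{Thm}

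\begin{proof}
By Lemmas \ref{Lemma:induction} and \ref{Lemma:canonical} and Theorem \ref{Thm:cells}, the module categories over $\cC^m$ are the $\cN(\Gamma,\pm S)_0$, and two of them are equivalent exactly when a parity preserving graph isomorphism matches their cell systems. They are $\ast$-module categories, since $\Cup^{\ast}=\Cap$ and $S^{\ast}=S^{\vee}$ on paths. Lemma \ref{Lemma:polar} gives uniqueness of the $\ast$-structure. Twisting by $\iota$ replaces $S$ by $-S$.

Every automorphism of $\Gamma$ fixes the trivalent vertex, so it preserves parity, and the two choices of even class are inequivalent. It remains to decide whether an automorphism carries $S$ to $-S$. For $E_7$ and $E_8$ the only automorphism is the identity, so the two signs are inequivalent.

For $D_{2m+2}$, label the vertices so that $x_0,x_1,\ldots,x_{2m-1}$ is a chain, with two further vertices $p_{\pm}$ attached to $x_{2m-1}$. Consider the closed paths
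$$\gamma_{\pm}=x_0x_1 \cdots x_{2m-1} \, p_{\pm} \, x_{2m-1} \cdots x_1x_0$$
of length $n$. Both are killed by $\Cap_j$ for $j \neq 2m$, and they have the same image under $\Cap_{2m}$. So $\gamma_+-\gamma_-$ spans the line of $L_n$ at $x_0$, and $S_{x_0}$ is a non-zero multiple of it. The automorphism which exchanges $p_+$ and $p_-$ permutes the two cell systems and negates $S_{x_0}$. It therefore carries $S$ to $-S$, and the two signs are equivalent.
\end{proof}

\begin{Rem} \label{Rem:comparison}
The difference from \cite{EP} at $m=7$ can be traced to the end of \cite[$\S$4]{EP}, where a module category is identified with its twist by $\iota$ whenever $Q_+$ and $Q_-$ have the same nimrep matrix. Equality of these matrices is not sufficient. By Lemma \ref{Lemma:canonical}, on $E_7$ and $E_8$ each coefficient $S(\gamma)$ is an invariant of the module category, and $\iota$ changes its sign. The same sign distinguishes the two module categories for $\cE_8^c$, which in \cite{EP} are attributed to different trivalent cells. If one agrees to identify each module category with its twist, the count at $m=7$ becomes four, but so does the count at $m=4$.
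\end{Rem}

\begin{Rem}
The following independent check of the correction is not used in the proof. By \cite[Corollary 3.8]{DNO}, module categories over a modular category correspond to ordered pairs of connected \'etale algebras, together with a braided equivalence between their categories of local modules. For $\cC^7$ the trivial algebra contributes the two braided auto-equivalences \cite{EM}. Any other such algebra comes from the conformal embedding $SU(2)_{28} \subset (G_2)_1$ \cite{KO}, so its local modules form the $(G_2)_1$ category, which has no non-trivial auto-equivalence. If there are $r$ of these algebras up to isomorphism, the total is $2+r^2$. This cannot be four, and it is six for $r=2$.
\end{Rem}

\begin{Rem}
We have used the unitary value of $q$, as in the Perron-Frobenius weights of \cite{EP}. If $q'$ is any other primitive $(8m+4)$th root of unity, some field automorphism of $\bbC$ fixes $i$ and sends $q$ to $q'$ or $1/q'$. It transports relations \eqref{eqn:TL} and \eqref{eqn:S}, so the list of module categories, without their $\ast$-structures, is the same for $q'$.
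\end{Rem}

\end{document}
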